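\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{question}{Question}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\AP}{\mathrm{AP}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\DR}{\mathrm{DRdeg}}
\newcommand{\EDR}{\mathrm{EDRdeg}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sq}{\subseteq}
\newcommand{\sd}{\mathbin{\triangle}}

\title{On definable Ramsey degrees and almost periodic points in universal ambits}
\author{Claude}
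\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We answer three questions of Krupi\'nski, Lee and Moconja on Ramsey degrees of $0$-dimensional ambits. For an arbitrary structure $M$, the universal $\Aut(M)$-ambit has separately finite externally definable Ramsey degree iff $M$ has finite embedding Ramsey degrees, iff the almost periodic points of this ambit form a closed set. For countable $\omega$-categorical $M$, one may replace ``externally definable'' by ``definable''. For every infinite discrete group $G$, the ambit $\beta G$ fails even the definable version. Finally, we use Thompson's group $F$ to build a countable structure whose universal ambit satisfies the definable version but not the externally definable one.
\end{abstract}

\section{Introduction}

Since the work of Kechris, Pestov and Todor\v{c}evi\'c \cite{KPT}, Ramsey properties of a structure $M$ have been read off from the flows of $\Aut(M)$. For a Fra\"iss\'e structure, the embedding Ramsey property says that all minimal flows are trivial. By a theorem of Zucker \cite{Zuc}, finiteness of the embedding Ramsey degrees says that the universal minimal flow is metrizable. In both statements all colorings are allowed. Krupi\'nski, Lee and Moconja \cite{KLM1} obtained analogues for first order theories by allowing only definable, or externally definable, colorings.

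In \cite{KLM2} the same authors extend these notions to an arbitrary $0$-dimensional ambit $(G,X,x_0)$. A clopen set $U\sq X$ and a point $y\in X$ give a two-coloring of $G$, according to whether $y\in gU$. Finite combinations of such colorings are called \emph{externally definable}, and they are called \emph{definable} when the points come from the orbit $Gx_0$. Roughly speaking, the ambit has \emph{separately finite externally definable Ramsey degree} (sep.\ fin.\ $\EDR$) if the Ramsey degree of these colorings is bounded once the clopen sets are fixed, however many points are used. Using only definable colorings gives \emph{separately finite definable Ramsey degree} (sep.\ fin.\ $\DR$). See Definition \ref{def-deg}. A main result of \cite{KLM2} is that sep.\ fin.\ $\EDR$ forces the Ellis group to be profinite, and hence every distal minimal factor to be a profinite flow.

The following three questions are left open in \cite{KLM2}.
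\begin{enumerate}
\item[(Q1)] If $M$ has finite embedding Ramsey degrees, then the universal $\Aut(M)$-ambit has sep.\ fin.\ $\EDR$. Is the second condition strictly weaker? The authors expect that it is, but have no example.
\item[(Q2)] If $G$ is an infinite abelian discrete group, then $\beta G$ does not have sep.\ fin.\ $\DR$. Does this hold for every infinite group? This would strengthen the fact that such groups are not extremely amenable.
\item[(Q3)] Are sep.\ fin.\ $\DR$ and sep.\ fin.\ $\EDR$ equivalent?
\end{enumerate}

We settle all three. We work with \emph{non-archimedean} groups, that is, Hausdorff topological groups in which the open subgroups form a base at the identity. Discrete groups and the groups $\Aut(M)$ are of this kind. The universal ambit of $G$ is denoted by $S(G)$.

The first theorem shows that, contrary to expectation, the answer to (Q1) is no.

\begin{theorem}\label{main-ext}
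For a non-archimedean group $G$ the following are equivalent.
\begin{enumerate}
\item $G$ has finite Ramsey degrees.
\item $S(G)$ has sep.\ fin.\ $\EDR$.
\item The set of almost periodic points of $S(G)$ is closed.
\end{enumerate}
\end{theorem}

For $G=\Aut(M)$, condition (1) says that $M$ has finite embedding Ramsey degrees. The weakly generic points of Newelski \cite{New} form the closure of the set of almost periodic points, so (3) says that every weakly generic point of $S(G)$ is almost periodic. Basso and Zucker \cite{BZ} proved that finiteness of the Ramsey degrees is equivalent to the almost periodic points being closed in \emph{every} $G$-flow. For Polish groups this goes back to Barto\v{s}ov\'a and Zucker and to Jahel and Zucker \cite{JZ}; see the account in \cite{BZ}. Thus (1)$\Rightarrow$(3) is known, as is (1)$\Rightarrow$(2), and the content of Theorem \ref{main-ext} lies in the converse implications.

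Definable colorings are harder to handle, since all the points must lie in one orbit. The first part of the next theorem answers (Q2) positively. The second part strengthens the answer to (Q1) for the structures usually considered in structural Ramsey theory.

\begin{theorem}\label{main-def}
\begin{enumerate}
\item If $G$ is an infinite discrete group, then $\beta G$ does not have sep.\ fin.\ $\DR$.
\item Let $M$ be a countable structure with locally finite algebraic closure, for instance an $\omega$-categorical one. Then $S(\Aut(M))$ has sep.\ fin.\ $\DR$ iff $M$ has finite embedding Ramsey degrees.
\end{enumerate}
\end{theorem}

For universal $\Aut(M)$-ambits, the definable and externally definable Ramsey \emph{properties} coincide \cite{KLM2}. In view of Theorem \ref{main-def}, one might expect the same for the degrees. Our last result shows that (Q3) has a negative answer even in this setting, and that the hypothesis on algebraic closure cannot be removed.

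\begin{theorem}\label{main-example}
There is a countable structure $M$ such that $S(\Aut(M))$ has sep.\ fin.\ $\DR$ but does not have sep.\ fin.\ $\EDR$.
\end{theorem}

\subsection{Notation and conventions}

The identity of a group is $e$, and $\sd$ is the symmetric difference. All colorings have finitely many colors. If $H\leq G$, we identify a subset of $G/H$ with the corresponding union of left cosets in $G$. If $G$ acts on a set $\Omega$, we identify $2^\Omega$ with the power set of $\Omega$, and let $G$ act on it by $D\mapsto gD$.

For a structure $M$, the group $G=\Aut(M)$ carries the topology of pointwise convergence. The pointwise stabilizer of a finite $A\sq M$ is $G_A$, and $\acl(A)$ is the union of the finite $G_A$-orbits in $M$. We say that algebraic closure is \emph{locally finite} if $\acl(A)$ is finite for all finite $A$. By the Ryll-Nardzewski theorem, this holds in countable $\omega$-categorical structures.

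The remainder of this section fixes the definitions and collects the facts we need. Section 2 deals with externally definable colorings and contains the proof of Theorem \ref{main-ext}. Section 3 deals with definable colorings and contains the proof of Theorem \ref{main-def}. The example for Theorem \ref{main-example} is constructed in Section 4.

\subsection{Flows and the universal ambit}

A \emph{$G$-flow} is a compact Hausdorff space $X$ with a continuous action of $G$. An \emph{ambit} is a flow with a distinguished point whose orbit is dense. A point is \emph{almost periodic} if it lies in a minimal subflow, and $\AP(X)$ is the set of such points. A surjective $G$-map $X\to Y$ sends $\AP(X)$ onto $\AP(Y)$; see \cite{Aus}.

For a clopen $U\sq X$ and $y\in X$, put
\[
d_yU=\{g\in G:\ y\in gU\}.
\]
The map $d_y$ is a Boolean homomorphism, and $d_{gy}U=g\,d_yU$. If $U$ is invariant under a subgroup $H$, then $d_yU$ is a subset of $G/H$, and $y\mapsto d_yU$ is a continuous equivariant map $X\to 2^{G/H}$.

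Now let $G$ be non-archimedean. For an open subgroup $H$, let $\A_H$ be the Boolean algebra of the sets $B\sq G$ with $HB=B$. Let $\A$ be the union of the algebras $\A_H$.

\begin{fact}[see \cite{Pes,Zuc} and {\cite[Section 2]{BZ}}]\label{fact-SG}
\begin{enumerate}
\item The universal ambit $S(G)$ is the Stone space of $\A$, with the action by left translation and the distinguished point $x_0=\{B\in\A:\ e\in B\}$. For discrete $G$ it is $\beta G$.
\item For each minimal subflow $Y\sq S(G)$ there is a continuous equivariant retraction $S(G)\to Y$.
\item Any two minimal subflows of $S(G)$ are isomorphic.
\end{enumerate}
\end{fact}

The clopen set given by $B\in\A$ is written $[B]$. It is the closure of $Bx_0$, and it is $H$-invariant iff $B\in\A_H$. If $C\sq G/H$ with $H$ open, then $C^{-1}\in\A_H$, and
\begin{equation}\label{eq-translate}
d_{gx_0}[C^{-1}]=\{a\in G:\ g\in aC^{-1}\}=gC\qquad\text{for all } g\in G.
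\end{equation}

\subsection{Ramsey degrees}

We use the notions of \cite{KLM1,KLM2} in the following form.

\begin{definition}\label{def-deg}
Let $(G,X,x_0)$ be a $0$-dimensional ambit, $S\sq X$, and $\Delta$ a finite family of clopen subsets of $X$.
\begin{enumerate}
\item A map $c:G\to 2^n$ is a \emph{$(\Delta,S)$-coloring} if there are $U_0,\dots,U_{n-1}\in\Delta$ and $y_0,\dots,y_{n-1}\in S$ such that $c(g)(i)=1$ iff $y_i\in gU_i$. Here $n$ is arbitrary and the $U_i$ may repeat.
\item The ambit has \emph{separately finite $S$-definable Ramsey degree} if for every finite $\Delta$ there is $l<\omega$ with the following property: for every $(\Delta,S)$-coloring $c$ and every finite $A\sq G$, there is $h\in G$ with $|c[hA]|\leq l$.
\item For $S=X$ this is \emph{sep.\ fin.\ $\EDR$}, and for $S=Gx_0$ it is \emph{sep.\ fin.\ $\DR$}.
\end{enumerate}
\end{definition}

Clearly sep.\ fin.\ $\EDR$ implies sep.\ fin.\ $\DR$. Whenever we refute one of these properties, $\Delta$ will consist of a single clopen set.

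\begin{definition}
Let $\Omega$ be a transitive $G$-set.
\begin{enumerate}
\item The \emph{Ramsey degree} $t(\Omega)$ is the least $l$ such that, for every coloring $c$ of $\Omega$ and every finite $A\sq\Omega$, there is $g\in G$ with $|c[gA]|\leq l$. If there is no such $l$, then $t(\Omega)=\infty$.
\item A set $D\sq\Omega$ is \emph{syndetic} if there is a finite $A\sq\Omega$ such that $D$ meets $gA$ for every $g\in G$.
\end{enumerate}
A non-archimedean group $G$ has \emph{finite Ramsey degrees} if $t(G/H)<\infty$ for every open subgroup $H$.
\end{definition}

Pulling back colorings shows that $t(G/H)\leq t(G/H')$ when $H'\leq H$. So for $G=\Aut(M)$ it is enough to consider the orbits of finite tuples. Thus $\Aut(M)$ has finite Ramsey degrees exactly when $M$ has finite embedding Ramsey degrees (``separately finite embedding Ramsey degree'' in \cite{KLM2}).

\begin{rmk}\label{rmk-syndetic}
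Translates and supersets of syndetic sets are syndetic. A set $D\sq\Omega$ is syndetic iff $\emptyset\notin\cl(GD)$ in $2^\Omega$. As $\emptyset$ is a fixed point, every nonempty almost periodic $D\in 2^\Omega$ is syndetic.
\end{rmk}

\section{Externally definable colorings}

Throughout this section $G$ is non-archimedean. Given a minimal subflow $Y\sq S(G)$ and an open subgroup $H$, let $\C_H(Y)$ be the Boolean algebra of $H$-invariant clopen subsets of $Y$. It consists of the sets $[B]\cap Y$ with $B\in\A_H$, because an $H$-invariant clopen subset of $Y$ can be pulled back along the retraction of Fact \ref{fact-SG}.

The first lemma is essentially due to Zucker \cite{Zuc}. We prove the version that we use.

\begin{lemma}\label{lem-degree}
Let $Y\sq S(G)$ be a minimal subflow and $H$ an open subgroup. The following are equivalent.
\begin{enumerate}
\item $t(G/H)=\infty$.
\item $\C_H(Y)$ is infinite.
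\item $G/H$ has infinitely many pairwise disjoint syndetic subsets.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $p\in Y$. Since $Gp$ is dense in $Y$, we have $d_p[B]=\emptyset$ iff $[B]\cap Y=\emptyset$.

(1)$\Rightarrow$(2). Suppose that $\C_H(Y)$ is finite, with $l$ atoms. Let $C_1,\dots,C_r$ be the color classes of a coloring of $G/H$, and let $A\sq G/H$ be finite. The sets $[C_i^{-1}]\cap Y$ are disjoint members of $\C_H(Y)$, so at most $l$ of the sets $d_p[C_i^{-1}]$ are nonempty. By the density of $Gx_0$ and (\ref{eq-translate}), there is $g$ with $gC_i\cap A=d_p[C_i^{-1}]\cap A$ for all $i$. Then $g^{-1}A$ meets at most $l$ color classes. Hence $t(G/H)\leq l$.

(2)$\Rightarrow$(3). An infinite Boolean algebra has disjoint nonzero elements $O_0,O_1,\dots$. The sets $d_pO_i$ are disjoint and nonempty. Each is the image of $p$ under a $G$-map $Y\to 2^{G/H}$, so it is almost periodic. By Remark \ref{rmk-syndetic} it is syndetic.

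(3)$\Rightarrow$(1). Give different colors to $n$ of the syndetic sets, and let $A$ be the union of their finite witnesses. Every translate of $A$ receives at least $n$ colors.
\end{proof}

We need Neumann's separation lemma \cite{Neu} for arbitrary infinite cardinals. The usual proof works.

\begin{lemma}\label{lem-neumann}
Let $\kappa$ be an infinite cardinal, and let a group $K$ act on a set $\Omega$ with all orbits of size at least $\kappa$. If $P\sq\Omega$ is finite and $Q\sq\Omega$ has size less than $\kappa$, then $gP\cap Q=\emptyset$ for some $g\in K$.
\end{lemma}
\begin{proof}
We use induction on $|P|$, the case $P=\emptyset$ being trivial. Pick $x\in P$. After translating $P$, we may assume that $x\notin Q$. For $q\in Q\cap Kx$, fix $g_q$ with $g_qx=q$. The set $Q'=Q\cup\bigcup_q g_qQ$ has size less than $\kappa$, so there is $h$ with $h(P\setminus\{x\})\cap Q'=\emptyset$.

If $hx\notin Q$, take $g=h$. Otherwise $hx=q\in Q$, and we take $g=g_q^{-1}h$. Then $gx=x\notin Q$. Also $g(P\setminus\{x\})$ misses $Q$, because $h(P\setminus\{x\})$ misses $g_qQ$.
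\end{proof}

The next lemma says that one clopen set is enough to produce all colorings of $G/H$. Placing all finite patterns on disjoint translates is the method used by Pachl \cite{Pac} to construct ambits.

\begin{lemma}\label{lem-onto}
Let $H$ be an open subgroup of infinite index. There is $B\in\A_H$ such that $p\mapsto d_p[B]$ maps $S(G)$ onto $2^{G/H}$.
\end{lemma}
\begin{proof}
Let $\kappa=|G/H|$. List the pairs of finite sets $P\sq A\sq G/H$ as $(P_\alpha,A_\alpha)$, $\alpha<\kappa$. Using Lemma \ref{lem-neumann}, choose $g_\alpha$ recursively so that $g_\alpha A_\alpha$ misses $\bigcup_{\beta<\alpha}g_\beta A_\beta$. Put $C=\bigcup_{\alpha<\kappa}g_\alpha P_\alpha$. Then $g_\alpha^{-1}C\cap A_\alpha=P_\alpha$ for every $\alpha$, so the orbit of $C$ is dense in $2^{G/H}$.

Let $B=C^{-1}$. The image of $p\mapsto d_p[B]$ is compact, and it contains the orbit of $C$ by (\ref{eq-translate}). So it is all of $2^{G/H}$.
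\end{proof}

\begin{prop}\label{prop-EDR}
$S(G)$ has sep.\ fin.\ $\EDR$ iff $G$ has finite Ramsey degrees.
\end{prop}
\begin{proof}
Suppose that $G$ has finite Ramsey degrees, and let $\Delta$ be finite. Some open subgroup $H$ leaves every member of $\Delta$ invariant. Then every $(\Delta,S(G))$-coloring factors through $G/H$, so $l=t(G/H)$ works.

Conversely, suppose that $S(G)$ has sep.\ fin.\ $\EDR$, and let $H$ be an open subgroup. We may assume that $G/H$ is infinite. Take $B$ from Lemma \ref{lem-onto}, and let $l$ be the bound for $\Delta=\{[B]\}$. Consider any coloring of $G/H$, with classes $C_0,\dots,C_{n-1}$. Choose $y_i\in S(G)$ with $d_{y_i}[B]=C_i$. The $(\Delta,S(G))$-coloring given by $y_0,\dots,y_{n-1}$ has the same color classes. Hence $t(G/H)\leq l$.
\end{proof}

We turn to almost periodic points.

\begin{lemma}\label{lem-not-closed}
If $H$ is an open subgroup and $t(G/H)=\infty$, then $\AP(2^{G/H})$ is not closed.
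\end{lemma}
\begin{proof}
Let $Y\sq S(G)$ be a minimal subflow and $\rho:S(G)\to Y$ an equivariant retraction. By Lemma \ref{lem-degree}, the algebra $\C_H(Y)$ is infinite, so it has a non-principal ultrafilter $\mathcal U$. The set $Z=\bigcap\mathcal U$ is nonempty, closed and $H$-invariant.

We claim that $Z$ has empty interior in $Y$. Otherwise $Z$ contains a nonempty clopen subset $O$ of $Y$. Write $\rho^{-1}(O)=[E]$ and let $B=HE\in\A_H$. For $h\in H$ and $g\in E$ we have
\[
\rho(hgx_0)=h\rho(gx_0)\in hO\sq Z.
\]
Since $[B]=\cl(Bx_0)$, this gives $\rho([B])\sq Z$. As $\rho$ is the identity on $Y$, we get $O\sq[B]\cap Y\sq Z$. So a nonzero element of $\C_H(Y)$ lies below every member of $\mathcal U$. This is impossible for a non-principal ultrafilter, and the claim follows.

Pick $p\in Z$ and let
\[
D=\{gH:\ p\in gZ\}=\bigcap_{O\in\mathcal U}d_pO.
\]
The sets $d_pO$, for $O\in\mathcal U$, are almost periodic points of $2^{G/H}$. They form a decreasing net converging to $D$. Moreover $D$ is nonempty, since it contains the coset $H$.

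Suppose that $D$ is syndetic, as witnessed by $\{a_1H,\dots,a_nH\}$. Then for every $g$ there is $i$ with $g^{-1}p\in a_iZ$. Since $Gp$ is dense in $Y$, it follows that $Y=a_1Z\cup\dots\cup a_nZ$, contradicting the claim. So $D$ is not syndetic, and by Remark \ref{rmk-syndetic} it is not almost periodic.
\end{proof}

\begin{prop}\label{prop-AP}
$\AP(S(G))$ is closed iff $G$ has finite Ramsey degrees.
\end{prop}
\begin{proof}
Suppose that $\AP(S(G))$ is closed, and let $H$ be an open subgroup of infinite index. By Lemma \ref{lem-onto}, the flow $2^{G/H}$ is a factor of $S(G)$. So $\AP(2^{G/H})$ is a continuous image of a compact set, and is closed. By Lemma \ref{lem-not-closed}, $t(G/H)<\infty$.

The converse is contained in \cite{BZ}; here is a direct argument. Let $H$ be an open subgroup and $Y\sq S(G)$ a minimal subflow. By Lemma \ref{lem-degree}, $\C_H(Y)$ is finite. By minimality and compactness, there is a finite $T_H\sq G$ with $T_HO=Y$ for all nonempty $O\in\C_H(Y)$. By Fact \ref{fact-SG}(3), the same $T_H$ works for every minimal subflow. So every almost periodic $p$ satisfies
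\[
p\in[B]\ \Longrightarrow\ gp\in T_H[B]\qquad(B\in\A_H,\ g\in G).
\]
Each of these conditions defines a closed set. Hence they hold for every $p\in\cl(\AP(S(G)))$ and every $H$. For such $p$, the set $\cl(Gp)$ is covered by translates of any given clopen neighborhood of $p$. Therefore $p$ lies in the closure of every orbit in $\cl(Gp)$, and $\cl(Gp)$ is minimal.
\end{proof}

Propositions \ref{prop-EDR} and \ref{prop-AP} together prove Theorem \ref{main-ext}.

\section{Definable colorings}

The set with dense orbit from Lemma \ref{lem-onto} is of no use for definable colorings, since any finitely many of its translates can be moved simultaneously close to $\emptyset$. We need a set whose translates cannot be brought together.

\begin{lemma}\label{lem-criterion}
Let $H$ be an open subgroup of a non-archimedean group $G$. Suppose that there are $C\sq G/H$ and $g_0,g_1,\ldots\in G$ such that $g_iC\sd g_jC$ is syndetic whenever $i\neq j$. Then $S(G)$ does not have sep.\ fin.\ $\DR$.
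\end{lemma}
\begin{proof}
Let $\Delta=\{[C^{-1}]\}$ and fix $n$. Let $c$ be the $(\Delta,Gx_0)$-coloring given by the points $g_ix_0$, $i<n$. By (\ref{eq-translate}), $c(g)(i)=1$ iff $g\in g_iC$.

Choose a finite $A\sq G$ such that $hA$ meets $g_iC\sd g_jC$ for all $h\in G$ and all $i<j<n$. For any $h$, the $n$ sets $hA\cap g_iC$ are distinct, and each is a union of color classes of the restriction of $c$ to $hA$. So $2^{|c[hA]|}\geq n$. As $n$ is arbitrary, no bound $l$ exists for $\Delta$.
\end{proof}

\subsection{Discrete groups}

We use the Lov\'asz local lemma in the following form.

\begin{fact}[{\cite[Lemma 5.1.1]{AS}}]\label{fact-LLL}
Consider finitely many events, each determined by a finite subfamily of a family of independent random variables. For an event $E$, let $N(E)$ be the set of the other events that share a variable with $E$. Suppose that there are numbers $z_E\in[0,1)$ with
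\[
\Pr(E)\leq z_E\prod_{E'\in N(E)}(1-z_{E'})
\]
for every $E$. Then with positive probability none of the events occurs.
\end{fact}

The proof below follows the method by which Aubrun, Barbieri and Thomass\'e \cite{ABT} reproved the theorem of Gao, Jackson and Seward \cite{GJS} on free subshifts. Their condition compares the colors of $gt$ and $gst$, whereas we have to compare the colors of $gt$ and $sgt$.

\begin{lemma}\label{lem-LLL}
Let $G$ be an infinite group and $s_1,s_2,\ldots\in G\setminus\{e\}$. There is $C\sq G$ such that $C\sd s_n^{-1}C$ is syndetic for every $n\geq 1$.
\end{lemma}
\begin{proof}
Choose any sets $T_n\sq G$ with $|T_n|=96n$. Let $\chi:G\to\{0,1\}$ have independent, uniformly distributed values. For $n\geq1$ and $g\in G$, let $E_{n,g}$ be the event
\[
\chi(gt)=\chi(s_ngt)\quad\text{for all } t\in T_n.
\]

For distinct $t,t'\in T_n$, the two-element sets $\{gt,s_ngt\}$ and $\{gt',s_ngt'\}$ intersect only if $gt'=s_n^{\pm1}gt$. So each of them meets at most two others, and we can select $32n$ of them that are pairwise disjoint. Hence $\Pr(E_{n,g})\leq 2^{-32n}$.

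The event $E_{n,g}$ involves at most $2|T_n|$ values of $\chi$. A given value $\chi(x)$ is involved in $E_{m,g'}$ only if $g'\in xT_m^{-1}\cup s_m^{-1}xT_m^{-1}$. So for each $m$, the event $E_{n,g}$ shares a variable with at most $4\cdot96^2nm$ events $E_{m,g'}$.

Assign $z_m=2^{-16m}$ to the events $E_{m,g'}$. We have $1-z\geq 2^{-2z}$ for $0\leq z\leq\frac12$, and $\sum_{m\geq1}m2^{-16m}\leq 2^{-15}$. Therefore
\[
z_n\prod_{m\geq1}(1-z_m)^{4\cdot96^2nm}\ \geq\ 2^{-16n}\cdot 2^{-8\cdot96^2\cdot2^{-15}n}\ \geq\ 2^{-19n}\ \geq\ \Pr(E_{n,g}).
\]
By Fact \ref{fact-LLL}, any finitely many of the events can be avoided. The events are clopen subsets of $2^G$, so by compactness some $\chi$ avoids all of them. Let $C=\chi^{-1}(1)$. Then $C\sd s_n^{-1}C$ meets $gT_n$ for every $g\in G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-def}(1)]
Take distinct $g_0,g_1,\ldots\in G$. Apply Lemma \ref{lem-LLL} to an enumeration of the elements $g_j^{-1}g_i$ with $i\neq j$. For the resulting $C$, each set
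\[
g_iC\sd g_jC=g_i\,(C\sd g_i^{-1}g_jC)
\]
is syndetic. Now apply Lemma \ref{lem-criterion} with $H=\{e\}$.
\end{proof}

\subsection{Structures with locally finite algebraic closure}

In a general $G$-set, a point may lie in infinitely many translates of a finite set, and the counting above breaks down. We use Baire category instead.

\begin{prop}\label{prop-comeagre}
Let $H$ be an open subgroup of countable index in a non-archimedean group $G$. Suppose that $t(G/H)=\infty$ and that $2^{G/H}$ has a comeagre orbit. Then $S(G)$ does not have sep.\ fin.\ $\DR$.
\end{prop}
\begin{proof}
By Lemma \ref{lem-degree}, there are pairwise disjoint syndetic sets $D_0,D_1,\ldots\sq G/H$. Each map $E\mapsto E\sd D_i$ is a homeomorphism of $2^{G/H}$. So there is $E$ such that all the sets $C_i=E\sd D_i$ lie in the comeagre orbit. In particular, they are all translates of $C_0$. For $i\neq j$, the set $C_i\sd C_j=D_i\cup D_j$ is syndetic. So Lemma \ref{lem-criterion} applies.
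\end{proof}

The comeagre orbit is supplied by the familiar construction of a generic predicate; compare \cite{CP}.

\begin{lemma}\label{lem-generic}
Let $M$ be a countable structure with locally finite algebraic closure, $G=\Aut(M)$, and $\Omega\sq M^k$ an infinite $G$-orbit. Then $2^\Omega$ has a comeagre orbit.
\end{lemma}
\begin{proof}
Call a finite $A\sq M$ \emph{closed} if $\acl(A)=A$. For finite $A$, the group $G_{\acl(A)}$ has finite index in $G_A$, so $\acl(A)$ is closed. Write $A^*=\Omega\cap A^k$.

Call $C\sq\Omega$ \emph{rich} if, whenever $A\sq B$ are finite closed sets and $P\sq B^*\setminus A^*$, there is $g\in G_A$ with
\[
g^{-1}C\cap(B^*\setminus A^*)=P.
\]
For fixed $A,B,P$ this is an open condition on $C$. It is also dense. Indeed, a basic open subset of $2^\Omega$ restricts only the tuples in $N^*$ for some finite $N\sq M$. All $G_A$-orbits in $M\setminus A$ are infinite, so Lemma \ref{lem-neumann} gives $g\in G_A$ with $g(B\setminus A)\cap N=\emptyset$. Every tuple in $g(B^*\setminus A^*)$ then has an entry outside $N$, so its membership in $C$ can be chosen freely. There are countably many triples $A,B,P$, so the rich sets form a comeagre set.

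It remains to show that any two rich sets $C,C'$ lie in the same orbit. Let $\I$ be the family of restrictions $g|_A$, where $g\in G$, $A$ is finite and closed, and $g(C\cap A^*)=C'\cap(gA)^*$. The set $\acl(\emptyset)$ is finite and invariant, while $\Omega$ is an infinite orbit. So $\acl(\emptyset)^*=\emptyset$, and the identity on $\acl(\emptyset)$ belongs to $\I$.

Let $g|_A\in\I$, and let $B\supseteq A$ be finite and closed. Apply the richness of $C'$ to $gA\sq gB$ and $P=g(C\cap(B^*\setminus A^*))$. We get $h\in G_{gA}$ with
\[
h^{-1}C'\cap((gB)^*\setminus(gA)^*)=P.
\]
Then $hg|_B$ belongs to $\I$ and extends $g|_A$. By symmetry, the range of a map in $\I$ can be extended in the same way. Going back and forth, we obtain a permutation of $M$ that sends $C$ to $C'$. It agrees with an automorphism on every finite set, so it belongs to $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-def}(2)]
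Let $G=\Aut(M)$. If $M$ has finite embedding Ramsey degrees, then $S(G)$ has sep.\ fin.\ $\EDR$ by Proposition \ref{prop-EDR}, and hence sep.\ fin.\ $\DR$.

Otherwise there is a finite tuple whose orbit $\Omega$ has $t(\Omega)=\infty$. Then $\Omega$ is countably infinite, and $\Omega\cong G/H$ for the open stabilizer $H$ of the tuple. By Lemma \ref{lem-generic} and Proposition \ref{prop-comeagre}, $S(G)$ does not have sep.\ fin.\ $\DR$.
\end{proof}

\section{Contractive groups and an example}

For arbitrary ambits the two degrees are easy to separate.

\begin{rmk}
Let $x_0\in2^{\Z}$ have dense orbit. Some translates of $x_0$ converge to the fixed point $\emptyset$. As $\Z$ is abelian, the same translations send every point of $\Z x_0$ towards $\emptyset$. So each definable coloring is constant on a translate of any given finite set, and $(\Z,2^\Z,x_0)$ has sep.\ fin.\ $\DR$. On the other hand, every coloring of $\Z$ is externally definable from one cylinder set. Colorings by residues then show that sep.\ fin.\ $\EDR$ fails.
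\end{rmk}

In a universal ambit all clopen sets must be handled, and by Theorem \ref{main-def}(1) no discrete group gives an example. We rely on the following property instead.

\begin{definition}
A non-archimedean group $G$ is \emph{contractive} if, for every finite $E\sq G$ and every open subgroup $H$, there is $u\in G$ with $uEu^{-1}\sq H$.
\end{definition}

\begin{prop}\label{prop-contractive}
If $G$ is contractive, then $S(G)$ has sep.\ fin.\ $\DR$.
\end{prop}
\begin{proof}
Let $\Delta$ be a finite family of clopen sets, all invariant under an open subgroup $H$. We show that $l=2^{|\Delta|}$ works.

Let $c$ be given by $[B_0],\dots,[B_{n-1}]\in\Delta$ and the points $g_0x_0,\dots,g_{n-1}x_0$. Thus $c(g)(i)=1$ iff $g^{-1}g_i\in B_i$. Let $A\sq G$ be finite. Choose $u$ such that every $ug_iu^{-1}$ lies in the open subgroup $\bigcap_{a\in A}aHa^{-1}$, and put $h=u^{-1}$. For $a\in A$ we have
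\[
(ha)^{-1}g_i=(a^{-1}ug_iu^{-1}a)\,a^{-1}u\ \in\ Ha^{-1}u.
\]
Since $HB_i=B_i$, it follows that $c(ha)(i)=1$ iff $a^{-1}u\in B_i$. So $c(ha)$ is determined by the set of members of $\Delta$ that contain $a^{-1}ux_0$. Hence $|c[hA]|\leq2^{|\Delta|}$.
\end{proof}

It remains to find a contractive Polish group that does not have finite Ramsey degrees.

Call an increasing homeomorphism between closed intervals with dyadic endpoints \emph{dyadic} if it is piecewise linear, with finitely many breakpoints, all dyadic, and all its slopes are powers of $2$. Thompson's group $F$ consists of the dyadic homeomorphisms of $[0,1]$.

\begin{fact}[see \cite{CFP}]\label{fact-dyadic}
Between any two nondegenerate closed intervals with dyadic endpoints there is a dyadic homeomorphism.
\end{fact}

Let $G$ be the group of increasing homeomorphisms $g$ of $\R$ such that:
\begin{itemize}
\item $g$ restricts to a dyadic homeomorphism from $[n,n+1]$ onto its image, for each $n\in\Z$;
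\item $g(x)=x$ for all sufficiently negative $x$;
\item $g(n)=n$ for all sufficiently large integers $n$.
\end{itemize}
For $k\in\N$, let $H_k$ be the subgroup of those $g\in G$ that fix $(-\infty,k]\cup\Z$ pointwise. Restricting to the intervals $[n,n+1]$ identifies $H_k$ with $\prod_{n\geq k}F$.

\begin{lemma}\label{lem-polish}
The subgroups $H_k$ form a base at the identity for a non-archimedean Polish group topology on $G$.
\end{lemma}
\begin{proof}
The $H_k$ decrease and have trivial intersection. If $g$ fixes all integers $n\geq k$, then it preserves $(-\infty,k]\cup\Z$, so it normalizes $H_k$. Thus each $g\in G$ normalizes $H_k$ for all large $k$, and we obtain a Hausdorff group topology.

On the open subgroup $H_0=F^{\N}$ this is the product of the discrete topologies, so $H_0$ is Polish. The coset $gH_0$ is determined by the restriction of $g$ to $(-\infty,0]\cup\Z$. There are only countably many such restrictions: on $(-\infty,0]$ the map $g$ is described by finitely many dyadic numbers, and it fixes all but finitely many integers. So $H_0$ has countable index, and $G$ is Polish.
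\end{proof}

\begin{lemma}\label{lem-G-contractive}
$G$ is contractive.
\end{lemma}
\begin{proof}
Let $E\sq G$ be finite. Choose an integer $m\geq1$ such that every $g\in E$ fixes $(-\infty,-m]$ pointwise and fixes all integers $n\geq m$. It is enough to conjugate $E$ into $H_k$ for each $k\geq m$.

By Fact \ref{fact-dyadic}, there is $u\in G$ that is the identity outside $[-m-1,k+1]$ and maps
\[
[-m-1,-m]\ \text{ onto }\ [-m-1,k],\qquad [-m,k+1]\ \text{ onto }\ [k,k+1].
\]
For $g\in E$, the conjugate $ugu^{-1}$ is the identity on $u((-\infty,-m])=(-\infty,k]$. It also fixes each integer $n\geq k+1$, because both $u$ and $g$ do. So $ugu^{-1}\in H_k$.
\end{proof}

\begin{lemma}\label{lem-G-infinite}
$t(G/H_1)=\infty$.
\end{lemma}
\begin{proof}
For $h\in H_0$, let $2^{\sigma(h)}$ be the right derivative of $h$ at $0$. Then $\sigma:H_0\to\Z$ is a surjective homomorphism that vanishes on $H_1$. Choose $f\in H_0$ with $\sigma(f)=1$, and a set $R$ of representatives for the left cosets of $H_0$ in $G$.

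Fix $n\geq1$. For $r\in R$ and $h\in H_0$, give the coset $rhH_1$ the color $\sigma(h)\bmod n$. This is well defined. Let $A=\{f^jH_1:\ 0\leq j<n\}$. If $g=rh$, then $gf^jH_1$ has color $\sigma(h)+j\bmod n$. So every translate of $A$ receives all $n$ colors, and $t(G/H_1)\geq n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-example}]
Every non-archimedean Polish group is topologically isomorphic to the automorphism group of a countable structure \cite[Section 1.5]{BK}. So by Lemma \ref{lem-polish} we may write $G=\Aut(M)$ with $M$ countable. By Lemma \ref{lem-G-contractive} and Proposition \ref{prop-contractive}, $S(G)$ has sep.\ fin.\ $\DR$. By Lemma \ref{lem-G-infinite} and Theorem \ref{main-ext}, it does not have sep.\ fin.\ $\EDR$.
\end{proof}

We have not characterized sep.\ fin.\ $\DR$ for the universal ambits of all non-archimedean groups. The following case lies between Theorem \ref{main-def}(1) and the example above.

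\begin{question}
Let $G$ be a totally disconnected locally compact group such that $S(G)$ has sep.\ fin.\ $\DR$. Must $G$ be compact?
\end{question}

\end{document}
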